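\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts,amsmath}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sing}{\mathit{Sing}}
\newcommand{\Cut}{\mathit{Cut}(K)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Eikonal Equation and the Cut Locus]{The Eikonal Equation and the Rectifiability of the Cut Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mantegazza and Mennucci that the cut locus of a $C^r$ submanifold, $r\geq3$, is $C^{r-2}$--rectifiable. The argument actually yields $C^r$--rectifiability.
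\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the points near which the distance $d_K(x)=\inf_{q\in K}d(x,q)$ from a submanifold $K$ is not regular. Throughout, $(M,g)$ is a complete, connected, smooth Riemannian $n$--manifold without boundary, and $K$ is a nonempty closed subset which is an embedded $C^r$ submanifold without boundary, of dimension less than $n$. Except in the last section, $3\leq r\leq\infty$.

\begin{dfnz}
A subset of $M$ is $C^r$--\emph{rectifiable} when it lies in the union of countably many embedded $C^r$ hypersurfaces and a set which is negligible for the Hausdorff measure $\HH^{n-1}$.
\end{dfnz}

Let $\Sing$ be the set where $d_K^2$ is not differentiable. (Using $d_K$ instead would only add the $C^r$--rectifiable set $K$.) The \emph{cut locus} $\Cut$ consists of the points $\gamma(\sigma)$, where $\gamma$ is a unit speed geodesic leaving $K$ orthogonally and $\sigma=\sup\{t\geq0\mid d_K(\gamma(t))=t\}$ is finite. Mantegazza and Mennucci proved in~\cite[Theorem~4.10]{MM} that $\overline{\Sing}=\Cut$ is $C^{r-2}$--rectifiable. We prove this again in Theorem~\ref{main}, with $C^r$ in place of $C^{r-2}$.

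The difficulty lies in the focal points. In~\cite{MM} those of multiplicity at least two are discarded by Federer's refinement of Sard's theorem~\cite[3.4.3]{Fe}, while the simple ones are placed on hypersurfaces by a computation with Jacobi fields and the shape operator of $K$. For smooth data the focal cut points are known to be $\HH^{n-1}$--negligible, see~\cite{He,IT1,AG,MMU}. The proof closest to ours is that of Itoh and Tanaka~\cite[Lemma~2]{IT1}, also presented in~\cite{AG}. It makes the same division into two cases, and then uses minimality to apply Sard's theorem once more, on the hypersurface of simple focal vectors. For estimates under finite regularity see~\cite{CMS,Pi,Me}. Another route, which gives $C^1$--rectifiability, is the Lipschitz continuity of $\sigma$, see~\cite{IT2,LN,CR}.

We write $d_K$ as a minimum of distances from points, so that focal points correspond to degenerate minima. This is the classical viewpoint of~\cite{Mi,Po,Bu}. Two observations then suffice. The eikonal equation, differentiated twice, shows that the equations of a degenerate minimum can be solved for the point of $M$. The vanishing of the third derivative at a degenerate minimum shows that this point is a critical value of the solution. All multiplicities are treated by the same argument, without Federer's refinement, computations with Jacobi fields, semiconcavity or the structure theory of $\Cut$. This argument is our contribution; we claim no priority for the improved exponent.

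\section{The Distance Function as a Minimum of Regular Functions}\label{setup}

Geodesics have unit speed, and a geodesic from a closed set $S$ to a point $x$ is \emph{minimal} if its length is $d_S(x)$. Besides calculus, we use three textbook facts.

\begin{itemize}
\item[(A)] Minimal geodesics exist, every shortest curve is a geodesic (so it has no corners), and minimal geodesics from $K$ start orthogonally to $K$.
\item[(B)] If $y$ is an interior point of a shortest geodesic with an end at $x$, then $d$ is smooth near $(x,y)$ in $M\times M$. Indeed, the arc from $x$ to $y$ is the only shortest one and its ends are not conjugate~\cite[Chapter~13, Proposition~2.2]{dC}, so the inverse function theorem applies to $(x,w)\mapsto(x,\exp_xw)$.
\item[(C)] A $C^1$ map $X$ from an open subset of $\R^{n-1}$ to $M$ sends the set where $dX$ is not injective to an $\HH^{n-1}$--negligible set. This is the easy case of Sard's theorem, contained in the area formula~\cite[3.2.3]{Fe}.
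\end{itemize}

The function $d_S$ is $1$--Lipschitz and grows at unit rate along minimal geodesics. Hence, if it is differentiable at $x\notin S$,
\begin{equation}\label{grad}
\text{$\nabla d_S(x)$ is the final velocity of every minimal geodesic from $S$ to $x$.}
\end{equation}

The following lemma is classical, and we recall the argument of Foote~\cite{Fo}.

\begin{lemma}\label{near}
There is an open set $U\supset K$, disjoint from $\Sing$ and $\Cut$, such that $d_K$ is $C^r$ in $U\setminus K$.
\end{lemma}

\begin{proof}
Let $q\in K$. On the normal bundle of $K$ the exponential map is $C^{r-1}$, with invertible differential at the zero vector $0_q$, so it is a diffeomorphism on a neighborhood $V$ of $0_q$. If $x$ is close to $q$, every minimal geodesic from $K$ to $x$ is short, normal to $K$ and starts close to $q$. It is therefore the geodesic determined by $v=(\exp|_V)^{-1}(x)$. Thus $d_K(\exp v)=|v|$ for all normal vectors $v$ near $0_q$, which excludes singular points and cut points near $q$. By~\eqref{grad}, outside $K$ the gradient $\nabla d_K(x)$ is a $C^{r-1}$ function of $v$, hence of $x$.
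\end{proof}

From now on we fix an open set $\Omega$ with compact closure in $M\setminus K$. The minimal geodesics from $K$ to points of $\Omega$ stay in a compact set $L$. Choose $\eps>0$ smaller than the minimum of $d_K$ on $\overline\Omega\cup(L\setminus U)$ and set
\[
\Sigma=\{y\in U\mid d_K(y)=\eps\},\qquad f(x,y)=d(x,y)\quad\text{for $(x,y)\in\Omega\times\Sigma$}.
\]
Since $|\nabla d_K|=1$ in $U\setminus K$, the set $\Sigma$ is a $C^r$ hypersurface. We have $d_K(x)\leq\eps+f(x,y)$, with equality exactly when $y=\gamma(\eps)$ for a minimal geodesic $\gamma$ from $K$ to $x$. Every such point $\gamma(\eps)$ lies in the compact set $L\cap\{d_K=\eps\}\subset\Sigma$. Consequently
\begin{equation}\label{min}
d_K(x)=\eps+\min_{y\in\Sigma}f(x,y)\qquad\text{for $x\in\Omega$}.
\end{equation}
If $y$ attains this minimum, we call $y$ a \emph{foot} of $x$ and $(x,y)$ a \emph{minimal pair}. By compactness,
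\begin{equation}\label{cont}
\text{if $y$ is the only foot of $x$, the feet of $x'$ tend to $y$ as $x'\to x$.}
\end{equation}

Let $W$ be the open set of the pairs in $\Omega\times\Sigma$ near which $d$ is smooth. By~(B) it contains all the minimal pairs. In $W$ the function $f$ is $C^r$, and~\eqref{grad} with $S=\{y\}$ gives
\begin{equation}\label{eik}
|\nabla f|^2=1,\qquad\qquad \exp_x(-f\,\nabla f)=y.
\end{equation}
Here and below $\nabla$ is the gradient in $x$. Subscripts of $f$ denote derivatives in $y$, taken in a $C^r$ chart of $\Sigma$: thus $f_i=\partial f/\partial y_i$, and $f_e=\sum e_if_i$ for $e\in\R^{n-1}$.

\begin{lemma}\label{key}
At a minimal pair, $\nabla f_1,\dots,\nabla f_{n-1}$ form a basis of $(\nabla f)^\perp$, and
\[
g(\nabla f,\nabla f_{ee})<0\qquad\text{for every $e\neq0$}.
\]
\end{lemma}

\begin{proof}
Keep $x$ fixed and differentiate~\eqref{eik} in the direction $e\neq0$. As $f_e=0$ at a minimal pair, the second identity gives $d\exp_x(-f\,\nabla f_e)=e$, so $\nabla f_e\neq0$. The first identity, differentiated once and twice, gives
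\[
g(\nabla f,\nabla f_e)=0,\qquad\qquad g(\nabla f,\nabla f_{ee})=-|\nabla f_e|^2.\qedhere
\]
\end{proof}

\section{Rectifiability of the Cut Locus}

At a minimal pair the matrix $H=(f_{ij})$ is nonnegative, and its rank does not depend on the chart. We call the pair, or the foot, \emph{degenerate} if $\det H=0$, and we let $J$ be the set of the points of $\Omega$ having a degenerate foot. This set plays the role of the optimal focal points of~\cite{MM}.

By the implicit function theorem, a nondegenerate minimal pair has an open neighborhood $P\times Q\subset W$ in which the solutions of $f_1=\dots=f_{n-1}=0$ form the graph of a $C^{r-1}$ map $Y:P\to Q$. The function $u(x)=f(x,Y(x))$ satisfies
\begin{equation}\label{branch}
\nabla u(x)=\nabla f(x,Y(x)),
\end{equation}
so it is of class $C^r$. Countably many such neighborhoods $P_a\times Q_a$ cover all the nondegenerate minimal pairs. We denote the corresponding maps by $Y_a$ and $u_a$.

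The next statement is well known (see~\cite{Bi,Wo} when $K$ is a point). Only its first implication is needed for the rectifiability of $\overline{\Sing}$; the other two identify this set with the cut locus.

\begin{prop}\label{closure}
For $x\in\Omega$ the following conditions are equivalent:
\begin{enumerate}
\item $x$ has only one foot, and this foot is nondegenerate,
\item $x\notin\overline{\Sing}$,
\item $x\notin\Cut$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Write the foot as $Y_a(x)$. By~\eqref{cont} the feet of nearby points lie in $Q_a$, so they are given by $Y_a$. Hence $d_K=\eps+u_a$ is $C^r$ near $x$.

$(2)\Rightarrow(3)$. By~\eqref{grad} each $x'$ near $x$ has a single minimal geodesic, so a single foot $y'$, and $\nabla d_K(x')=\nabla f(x',y')$. This field is continuous by~\eqref{cont}, so it has an integral curve starting at $x$, by Peano's theorem. The curve has unit speed and $d_K$ grows along it at unit rate. It therefore extends the minimal geodesic from $K$ to $x$ as a shortest curve from $K$.

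$(3)\Rightarrow(1)$. A minimal geodesic $\gamma$ from $K$ to $x=\gamma(T)$ remains minimal beyond $T$. A second one would produce a shortest curve with a corner at $x$, so $y=\gamma(\eps)$ is the only foot. It is also a foot of $\gamma(t)$ for all $t$ near $T$, whence $f_{ee}(\gamma(t),y)\geq0$. For $e\neq0$ the derivative of this function at $T$ is $g(\nabla f,\nabla f_{ee})<0$, so the function cannot vanish at $T$.
\end{proof}

Outside $J$ we compare two branches of the distance, as in~\cite[Proposition~4.7]{MM}.

\begin{prop}\label{regular}
The set $(\overline{\Sing}\cap\Omega)\setminus J$ is covered by countably many embedded $C^r$ hypersurfaces.
\end{prop}

\begin{proof}
By Proposition~\ref{closure}, a point $x$ of this set has two distinct nondegenerate feet $Y_a(x)$ and $Y_b(x)$. Then $u_a(x)=u_b(x)$, while $\nabla u_a(x)\neq\nabla u_b(x)$ by~\eqref{branch} and the second identity in~\eqref{eik}. Each of the countably many sets
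\[
\{x\in P_a\cap P_b\mid u_a(x)=u_b(x),\ \nabla u_a(x)\neq\nabla u_b(x)\}
\]
is an embedded $C^r$ hypersurface, or is empty.
\end{proof}

\begin{prop}\label{null}
$\HH^{n-1}(J)=0$.
\end{prop}

By Lemma~\ref{near}, neither $\overline{\Sing}$ nor $\Cut$ meets $K$. Since countably many sets $\Omega$ cover $M\setminus K$, the three propositions give the theorem.

\begin{teo}\label{main}
Let $K$ be a $C^r$ submanifold as in the Introduction, with $r\geq3$. Then $\overline{\Sing}=\Cut$, and this set is $C^r$--rectifiable. In particular, it is $C^{r-2}$--rectifiable and has Hausdorff dimension at most $n-1$.
\end{teo}

\begin{proof}[Proof of Proposition~\ref{null}]
Fix one of countably many charts covering $\Sigma$ and an integer $0\leq k\leq n-2$. Let $D$ be the set of the minimal pairs, with foot in this chart, at which $H$ has rank $k$. It is enough to show that the projection of $D$ on $\Omega$ is negligible.

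Let $s(x,y)$ be the sum of the principal minors of order $k+1$ of $H(x,y)$. The map
\[
G=(f_1,\dots,f_{n-1},s)
\]
takes values in $\R^n$, is of class $C^1$ and vanishes on $D$. We claim that \emph{at every point of $D$ the partial differential $\partial_xG$ is invertible, and $\partial_yG$ is not injective}.

A rotation of the coordinates $y$ does not change $s$, which is, up to sign, a coefficient of the characteristic polynomial of $H$. So we may check the claim assuming that, at the given point, $H=\mathrm{diag}(\lambda_1,\dots,\lambda_k,0,\dots,0)$ with all $\lambda_i>0$. Only the minors with indices $\{1,\dots,k,i\}$, $i>k$, can have a nonzero differential there, and
\begin{equation}\label{ds}
ds=\Lambda\sum_{i>k}df_{ii},\qquad\Lambda=\lambda_1\cdots\lambda_k>0,
\end{equation}
where $\Lambda=1$ if $k=0$.

By~\eqref{ds} and Lemma~\ref{key} we have $g(\nabla f,\nabla s)<0$, while $\nabla f_1,\dots,\nabla f_{n-1}$ form a basis of $(\nabla f)^\perp$. Hence $\partial_xG$ is invertible.

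If $e\in\ker H$, the function $t\mapsto f(x,y+te)$ has a minimum at $t=0$ with zero second derivative, so $f_{eee}=0$. A symmetric trilinear form which vanishes on the diagonal is zero, therefore $f_{iij}=0$ for $i,j>k$. By~\eqref{ds}, $\partial s/\partial y_{n-1}=0$. The last column of $H$ is zero as well, so $\partial G/\partial y_{n-1}=0$, and the claim is proved.

By the implicit function theorem, near each point of $D$ the set $\{G=0\}$ is a graph $x=X(y)$, where $X$ is a $C^1$ map on an open subset of $\R^{n-1}$. Countably many of these graphs cover $D$. Whenever $(X(y),y)\in D$, the differential
\[
dX=-(\partial_xG)^{-1}\,\partial_yG
\]
is not injective, by the claim. The conclusion follows from~(C).
\end{proof}

\begin{rem}
For a curve in the plane, $X$ is the evolute. The proof then reduces to the familiar facts that an osculating circle can stay on one side of the curve only at a vertex, and that the evolute is stationary there. See~\cite{Po} for this third order condition in higher dimension. The inequality of Lemma~\ref{key} is a form of the classical monotonicity of the second variation along a geodesic; compare~\cite[Lemma~2.1]{CR}, where such a monotonicity is derived from the linearized Hamiltonian flow.
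\end{rem}

\section{A Borderline Case}

It was asked in~\cite{MM} whether $C^2$ or $C^{2,1}$ regularity is enough for rectifiability. For $C^{2,1}$ boundaries a positive answer follows from the theorem of Li and Nirenberg~\cite{LN} (see also~\cite{CR}), which moreover bounds the $\HH^{n-1}$ measure of the cut locus. Our proof gives no such bound, but it covers this case with little change.

\begin{prop}
If $K$ is locally of class $C^{2,1}$, then $\overline{\Sing}=\Cut$ is $C^2$--rectifiable.
\end{prop}

\begin{proof}
In Lemma~\ref{near} the map $\exp|_V$ and its inverse are now locally $C^{1,1}$, so $\Sigma$ has local parametrizations $\psi$ of class $C^{2,1}$. As $f(x,y)=d(x,\psi(y))$, the functions $f$, $f_i$, $f_{ij}$ depend smoothly on $x$ and on the Lipschitz map $\Psi=(\psi,D\psi,D^2\psi)$. Lemma~\ref{key} and Propositions~\ref{closure} and~\ref{regular} use only two derivatives in $y$, so they hold with $r=2$.

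In the proof of Proposition~\ref{null} we have $G(x,y)=\Gamma(x,\Psi(y))$ with $\Gamma$ smooth, and $\partial_xG$ is invertible on $D$ as before. Solving $\Gamma=0$ for $x$, we obtain $X$ as a smooth function of $\Psi$, so $X$ is locally Lipschitz. By Rademacher's theorem the points where $\Psi$ is not differentiable form a null set, whose image under $X$ is $\HH^{n-1}$--negligible. At any other $y$ with $(X(y),y)\in D$, the function $f(X(y),\cdot)$ is three times differentiable, and the same computation shows that $dX$ is not injective. We conclude by~(C), which also holds for locally Lipschitz maps~\cite[3.2.3]{Fe}.
\end{proof}

\end{document}
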